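\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\ee{{\bf e}}
\def\eps{{\varepsilon}}

\begin{document}

\title[Universal estimates on transition densities]
{\bf Universal estimates on transition densities of subordinators and L\'evy processes with log-convex jumping density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transition density of a subordinator up to a constant factor, at all times and all points, whenever its L\'evy density is comparable to a log-convex function. No scaling condition is assumed and no constant is lost in any exponent. If the Laplace exponent is an arbitrary complete Bernstein function, the upper and lower bounds differ by the factor $\sqrt6$. We prove the same estimate for non-symmetric L\'evy processes on the line, with or without a Gaussian part. We also obtain matching heat kernel bounds for every complete subordinate Brownian motion in $\R^d$, with constants depending only on $d$.
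\end{abstract}

\maketitle

\section{Introduction and Main results}

A basic problem for a jump process is to find a function, computable from the L\'evy measure, which is comparable to the transition density at all times and all points. For subordinators, Jain and Pruitt \cite{JP} estimated the lower tail of the distribution in great generality, but the known global estimates on densities rest on weak scaling conditions. Laplace exponents with scaling indices in $(0,1)$ are treated in \cite{CKKW,GLT}, and the bounds in \cite{GLT} match up to a constant factor.

Cho and Kim \cite{CK}, whose paper is our starting point, allow L\'evy densities of any mixed polynomial decay. An exponential term then enters the right tail. It carries different constants in their upper and lower bounds, so the ratio of the two bounds can be unbounded. Their two-sided estimates reach slowly varying exponents only for large times, and are not global if the L\'evy density decays faster than every power.

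The symmetric theory is in a similar state. Matching bounds are known under scaling with indices in $(0,2)$ \cite{BGR}, for small times \cite{KS}, and for certain slowly varying exponents \cite{GRT}, whereas the global estimates in \cite{BKKL,CKK,Mi} lose a constant in the exponent. The theory of large deviations gives exact asymptotics for heavy tails, under regularity assumptions on the tail or inside the region where a single jump dominates; see \cite{BBY,DDS,Na,WX}.

In this paper we remove both the scaling conditions and the loss in the exponent. Let $S$ be a subordinator with drift $a\ge0$ and L\'evy density $\nu$, so that
$$
\E e^{-\lambda S_t}=e^{-t\phi(\lambda)},\qquad \phi(\lambda)=a\lambda+\int_0^\infty(1-e^{-\lambda y})\nu(y)\,dy .
$$
Our only assumption is the following.

\medskip
\noindent{\bf (C)} There are a constant $A\ge1$ and a completely monotone function $h\not\equiv0$ such that $A^{-1}h(y)\le\nu(y)\le Ah(y)$ for all $y>0$.
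\medskip

\begin{remark}\label{r:C}
(1) The case $A=1$ is that of complete Bernstein functions $\phi$; see \cite{SSV}.

(2) By Lemma \ref{l:logconvex}, {\bf (C)} holds if and only if $\nu$ is positive and log-convex up to a constant. This means that, for some $B\ge1$,
\begin{equation}\label{three}
\nu\big((1-\tau)y_1+\tau y_2\big)\le B\,\nu(y_1)^{1-\tau}\nu(y_2)^{\tau}\qquad\text{for all } y_1,y_2>0,\ \tau\in[0,1].
\end{equation}

(3) Suppose that $\nu$ is positive, almost decreasing and doubling, that is,
\begin{equation}\label{doubling}
c^{-1}\le \nu(y)/\nu(y')\le c\,(y'/y)^{\gamma}\qquad\text{for all } 0<y\le y'.
\end{equation}
If $y=(1-\tau)y_1+\tau y_2$ with $y_1<y_2$, then $\tau\le y/y_2$, so $(y_2/y)^{\tau}\le e^{1/e}$ and \eqref{three} follows. Hence {\bf (C)} contains the global condition {\bf (G)} of \cite{CK}. It also allows lognormal, stretched exponential and exponential tails, irregular oscillation between them, and finite L\'evy measures.

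(4) Condition {\bf (C)} excludes tails that decay faster than every exponential. The local conditions {\bf (S)} and {\bf (L)} of \cite{CK} leave $\nu$ almost free at one end of the half-line and do not imply {\bf (C)}.
\end{remark}

By Bernstein's theorem, $h(y)=\int_{(0,\infty)}e^{-sy}\mu(ds)$ for some measure $\mu$. Put $m(ds):=s^{-1}\mu(ds)$. This measure is finite on bounded sets, because $h$ is integrable at infinity. Let $U:=m((0,\infty))\in(0,\infty]$ and
$$
\theta(u):=\inf\{s>0: m((0,s])>u\}\quad(u\ge0),\qquad r(u):=1/\theta(u)\quad(u>0).
$$
The function $\theta$ is non-decreasing and right-continuous, and $r(u)=0$ exactly when $u\ge U$. With $\kappa:=\nu/h$, define
$$
\nu_u(y):=\kappa(y)\int_{u\wedge U}^U\theta(v)e^{-\theta(v)y}\,dv,\qquad k(u):=\int_0^\infty(\nu-\nu_u)(y)\,dy+(u-U)_+ .
$$
Thus $\nu_0=\nu$, and $\nu_u$ is what remains of $\nu$ after its most slowly decaying exponential components have been removed. Note that $A^{-1}u\le k(u)\le Au$. For $\lambda>-\theta(u)$, set
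\begin{align*}
\phi_u(\lambda)&:=k(u)+a\lambda+\int_0^\infty(1-e^{-\lambda y})\nu_u(y)\,dy &&(u\ge0),\\
\Phi_u(\lambda)&:=t\phi_u(\lambda)+\log(1+\lambda r(u)) &&(u>0).
\end{align*}
If $A=1$, then simply $\phi_u(\lambda)=u+a\lambda+\int_{u\wedge U}^U\frac{\lambda}{\lambda+\theta(v)}\,dv$.

For $t>0$, $x>at$ and $u\in[0,U)$, let $\sigma_u=\sigma_u(t,x)>-\theta(u)$ be the solution of
\begin{equation}\label{saddle}
t\phi_u'(\sigma_u)+\frac1{\sigma_u+\theta(u)}=x .
\end{equation}
It exists and is unique, since the left-hand side decreases from $\infty$ to $at$. For $u>0$, \eqref{saddle} says that $\Phi_u'(\sigma_u)=x$.

The law of $S_t$ has a density $p(t,x)$ on $(at,\infty)$. We use the version given in Lemma \ref{l:first}, which is continuous when $\nu$ is. Our first theorem is the central result of the paper.

\begin{thm}\label{t:main}
Suppose that {\bf (C)} holds, and let
$$
P(t,x):=t\int_0^U\frac{\exp\big(\sigma_ux-\Phi_u(\sigma_u)\big)}{\sqrt{-\Phi_u''(\sigma_u)}}\,du .
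$$
Then $p(t,x)\asymp P(t,x)$ for all $t>0$ and $x>at$, with comparison constants depending only on $A$. If $A=1$, then
$$
\frac1{\sqrt{12}}\,P(t,x)\le p(t,x)\le\frac1{\sqrt2}\,P(t,x)\qquad\text{for all } t>0,\ x>at .
$$
\end{thm}

The integral can be stopped at an explicit point and the remainder replaced by a single term. For $u\in[0,U)$, put
$$
\ell_u:=\frac1{\sigma_u+\theta(u)},\qquad V_u:=-t\phi_u''(\sigma_u),\qquad I_u:=\sup_{\lambda>-\theta(u)}\big(t\phi_u(\lambda)-\lambda x\big),
$$
and let $u_*:=U\wedge\inf\{u\in[0,U):V_u\ge\ell_u^2\}$.

\begin{thm}\label{t:two}
Suppose that {\bf (C)} holds.

\noindent{\rm (1)} For all $t>0$ and $x>at$, with comparison constants depending only on $A$,
\begin{equation}\label{e:two}
p(t,x)\asymp t\int_0^{u_*}\theta(u)e^{-I_u}\,du+\frac{e^{-I_{u_*}}}{\sqrt{V_{u_*}}},
\end{equation}
where the last term is omitted if $u_*=U$.

\noindent{\rm (2)} Let $\eps>0$. If $x=t\phi'(\sigma)$ with $\sigma>-\theta(0)$ and $t(\sigma+\theta(0))^2(-\phi''(\sigma))\ge\eps$, then, with comparison constants depending only on $A$ and $\eps$,
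$$
p(t,x)\asymp\frac{\exp\big(-t(\phi(\sigma)-\sigma\phi'(\sigma))\big)}{\sqrt{t(-\phi''(\sigma))}} .
$$
\end{thm}

The first term in \eqref{e:two} describes one long jump, helped by an exponential tilt of the other jumps. The second describes a deviation shared among many jumps. Part (2) is the left tail estimate of \cite{CK,GLT}, here without scaling assumptions.

For heavy tails with a moment of order above two, the right tail has a closed form.

\begin{cor}\label{c:closed}
Suppose that {\bf (C)} holds, that $\int_0^\infty y^\gamma\nu(y)dy<\infty$ for some $\gamma>2$, and that $\inf_{y\ge1}e^{y^\beta}\nu(y)>0$ for some $0<\beta<(\gamma-2)/(\gamma+1)$. Let $n$ be the largest integer smaller than $\gamma$, and put
$$
M_j:=\int_0^\infty y^j\nu(y)\,dy,\qquad K(s):=\sum_{j=2}^n\frac{M_j}{j!}s^j .
$$
For $t\ge1$ and $y\ge0$, let $\xi\ge0$ solve $tK'(\xi)=y$. Then, with comparison constants independent of $t$ and $y$,
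\begin{equation}\label{e:closed}
p(t,t\phi'(0)+y)\asymp t^{-1/2}e^{tK(\xi)-\xi y}+t\int_{(0,\xi]}e^{tK(s)-sy}\mu(ds).
\end{equation}
\end{cor}

Next let $X$ be a L\'evy process on $\R$ with L\'evy density $\nu$, so that for purely imaginary $\lambda$,
$$
-\log\E e^{-\lambda X_1}=a_1\lambda-a_2\lambda^2+\int_\R\big(1-e^{-\lambda y}-\lambda y\1_{\{|y|\le1\}}\big)\nu(y)\,dy ,
$$
where $a_1\in\R$ and $a_2\ge0$. Assume that each of the functions $\nu^\pm(y):=\nu(\pm y)$, $y>0$, either satisfies {\bf (C)} or vanishes, in which case we take $U^\pm=0$. No relation between $\nu^+$ and $\nu^-$ is required. Define $\theta^\pm,r^\pm,k^\pm,\nu^\pm_u$ as above. Let $\nu_{u,v}(y)$ be $\nu^+_u(y)$ for $y>0$ and $\nu^-_v(-y)$ for $y<0$. For $u,v>0$ and $-\theta^+(u)<\lambda<\theta^-(v)$, set
\begin{align*}
\Psi_{u,v}(\lambda):={}&t\big(k^+(u)+k^-(v)+a_1\lambda-a_2\lambda^2\big)+\log(1+\lambda r^+(u))+\log(1-\lambda r^-(v))\\
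&+t\int_\R\big((1-e^{-\lambda y})\nu_{u,v}(y)-\lambda y\1_{\{|y|\le1\}}\nu(y)\big)\,dy .
\end{align*}
If $X$ has bounded variation and drift $a_0$, put $\R_t:=\R\setminus\{a_0t\}$. Otherwise put $\R_t:=\R$.

\begin{thm}\label{t:levy}
For $t>0$ and $x\in\R_t$, let
$$
P^X(t,x):=t^2\iint\frac{\exp\big(\sigma_{u,v}x-\Psi_{u,v}(\sigma_{u,v})\big)}{\sqrt{-\Psi_{u,v}''(\sigma_{u,v})}}\,du\,dv,
$$
the integral being taken over those $u,v>0$ for which $\Psi'_{u,v}(\sigma)=x$ has a solution $\sigma_{u,v}$. Then $X_t$ has a density $p^X(t,x)$ on $\R_t$ such that $p^X(t,x)\asymp P^X(t,x)$, with comparison constants depending only on $A$. If $A=1$, then $P^X/\sqrt{12}\le p^X\le P^X/\sqrt2$.
\end{thm}

The case $A=1$ is the whole class of L\'evy processes with completely monotone jumps \cite{Kw,Ro}. It includes the stable, tempered stable, variance gamma and normal inverse Gaussian processes.

Finally, let $q(t,x)$, $x\in\R^d\setminus\{0\}$, be the heat kernel of the subordinate Brownian motion with generator $-\phi(-\Delta)$. Put $\overline U:=U$ if $a=0$ and $\overline U:=\infty$ if $a>0$. For $0<u<\overline U$, let $\eta_u\in(0,\theta(u)^{1/2})$ be the unique solution of $2\eta\,\Phi_u'(-\eta^2)=|x|$, and put
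$$
\tau_u:=\frac{|x|}{2\eta_u},\qquad D_u:=-\Phi_u''(-\eta_u^2),\qquad u_0:=\inf\{u>0:r(u)\le|x|^2\}.
$$

\begin{thm}\label{t:sbm}
Suppose that {\bf (C)} holds. For all $t>0$ and $x\ne0$, with comparison constants depending only on $d$ and $A$,
\begin{equation}\label{e:sbm}
q(t,x)\asymp\int_0^{|x|^{-2}}\lambda^{\frac d2-1}\big(e^{-t\phi(\lambda)}-e^{-t\phi_{u_0}(\lambda)}\big)d\lambda
+t\int_{u_0}^{\overline U}\frac{\exp\big(-\eta_u|x|-\Phi_u(-\eta_u^2)\big)}{\tau_u^{(d-1)/2}\sqrt{\tau_u+\eta_u^2D_u}}\,du .
\end{equation}
\end{thm}

We briefly describe the method. The saddle point approximation of Daniels \cite{Da}, applied to $S_t$ itself, fails when there are few jumps or when one jump dominates. We attach to every jump the index $u$ of the exponential component from which it comes, as in Bondesson's series representation \cite{Bo}, and condition on the smallest index. The main point is that after this single conditioning the saddle point approximation is correct up to a constant at every point.

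When $A=1$, this is because the conditional law is log-concave (Lemma \ref{l:logconcave}), and the numerical constants come from an inequality of Fradelizi \cite{Fr}. Combining exponential tilts with such inequalities is familiar in convex geometry; see \cite{Kl}. When $A>1$, a Berry--Esseen argument replaces log-concavity (Lemma \ref{l:local}).

\medskip
{\bf Notations}: We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The letter $c$ denotes a positive constant which may vary between occurrences. Inside a proof, constants depend only on the parameters permitted by the statement. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $z_+:=z\vee0$. We put $g_\ell(y):=\ell^{-1}e^{-y/\ell}\1_{\{y>0\}}$ for $\ell>0$, and $g_0:=0$. The variables $\ee,\ee'$ are standard exponential and $Z$ is standard normal. They are independent of each other and of everything else.

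\section{Auxiliary functions and basic estimates}

We begin with the characterization of {\bf (C)}. It is an analogue, for Laplace transforms, of the approximation of log-convex weights by power series; compare \cite{AD}.

\begin{lemma}\label{l:logconvex}
Let $\nu:(0,\infty)\to(0,\infty)$ be integrable at infinity. Then {\bf (C)} implies \eqref{three} with $B=A^2$, and \eqref{three} implies {\bf (C)} with $A=7B$.
\end{lemma}

\begin{proof}
Completely monotone functions are log-convex by H\"older's inequality, which gives the first claim.

Assume \eqref{three}, and let $f$ be the greatest convex minorant of $\log\nu$. In one dimension $f$ is the infimum over convex combinations of two points, so $e^f\le\nu\le Be^f$. Since $e^f$ is integrable at infinity, all slopes of $f$ are negative. Let $L_z$ be the supporting line of $f$ at $z$ with slope $f'(z+)$. Then $J_z:=\{y>0:f(y)-L_z(y)<1\}$ is an open interval containing $z$.

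Choose a minimal finite family of these intervals covering $[1/n,n]$, and let $h_n$ be the sum of the corresponding functions $e^{L_z}$. It is completely monotone, and $h_n\ge e^{f-1}$ on $[1/n,n]$. By minimality, the family splits into two subfamilies of pairwise disjoint intervals. Let $z_1<\dots<z_j$ index one of them. We have $z_i\notin J_{z_{i+1}}$ and $z_{i+1}\notin J_{z_i}$, and $L_{z_{i+1}}-L_{z_i}$ is non-decreasing. Therefore
$$
L_{z_{i+1}}\le L_{z_i}-1\ \text{ on }(0,z_i],\qquad L_{z_i}\le L_{z_{i+1}}-1\ \text{ on }[z_{i+1},\infty).
$$
Summing two geometric series for each subfamily gives $h_n\le4(1-e^{-1})^{-1}e^f\le7e^f$ on $(0,\infty)$. By Helly's theorem a subsequence of $(h_n)$ converges pointwise. The limit $h$ is completely monotone \cite[Corollary 1.6]{SSV} and satisfies $e^{f-1}\le h\le7e^f$.
\end{proof}

Recall that log-concave laws on $\R$ are point masses or have a log-concave density, and that this class is closed under convolution and weak limits \cite{SW}. Fradelizi \cite[Theorem 8]{Fr} proved that a log-concave probability density $f$ with mean $z_0$ and variance $s^2$ satisfies
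\begin{equation}\label{frad}
\frac1{\sqrt{12}}\le s\,f(z_0)\le\frac1{\sqrt2}.
\end{equation}

The usual criterion for log-concavity of an infinitely divisible law \cite{Ha} requires $y$ times the L\'evy density to be log-concave. This fails in general in the next lemma.

\begin{lemma}\label{l:logconcave}
Let $\ell>0$ and let $\varrho:(0,\infty)\to[0,\ell]$ be square integrable. Let $Y$ be centered and infinitely divisible, with no Gaussian part and with L\'evy density $\int_0^\infty g_{\varrho(v)}(y)\,dv$. Then $Y+\ell\ee$ has a log-concave law.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the class of smooth, positive, log-concave probability densities $f$ on $\R$ for which $e^{x/\ell}f(x)$ is non-decreasing. It contains the density of $\ell\ee+\eps Z$ for every $\eps>0$. We claim that
\begin{equation}\label{closure}
f\in\mathcal L,\quad 0<s\le\ell,\quad b>0\qquad\Longrightarrow\qquad\frac{f+b\,f*g_s}{1+b}\in\mathcal L .
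\end{equation}
The monotonicity requirement passes to mixtures of translates of $f$, so only log-concavity needs proof. The function $F(x):=e^{x/s}f(x)$ is log-concave and non-decreasing. With $J(x):=\int_{-\infty}^xF$ and $b_1:=b/s$, we have
$$
e^{x/s}(f+b\,f*g_s)(x)=F(x)+b_1J(x)=:G(x).
$$
Since $F'/F$ is non-increasing, $F(x)\ge\int_{-\infty}^x(F'/F)F\ge J(x)F'(x)/F(x)$. Thus $JF'\le F^2$. As $F'\ge0$ and $FF''\le(F')^2$, it follows that $JF''\le J(F')^2/F\le FF'$. Hence
$$
(G')^2-GG''=\big((F')^2-FF''\big)+b_1\big(FF'-JF''\big)+b_1^2\big(F^2-JF'\big)\ge0,
$$
which proves \eqref{closure}.

The $n$-th convolution power of $(\delta_0+\frac bn g_s)/(1+\frac bn)$ converges weakly to the compound Poisson law with L\'evy density $bg_s$. Iterating \eqref{closure}, and letting $n\to\infty$ and $\eps\to0$, we obtain the lemma when $\varrho$ takes finitely many values. In general, approximate $\varrho$ from below by such functions. The characteristic exponents $\int_0^\infty\xi^2\varrho(v)^2(1-i\xi\varrho(v))^{-1}dv$ converge by dominated convergence, and one more weak limit finishes the proof.
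\end{proof}

The next lemma is a substitute for \eqref{frad} which survives bounded perturbations of the L\'evy density.

\begin{lemma}\label{l:local}
Let $\ell>0$ and $B\ge1$. Let $Y$ be infinitely divisible with mean zero, variance $V\in[0,\infty)$ and L\'evy measure $\Pi$ satisfying $\int y^4\Pi(dy)\le B^2\ell^2V$. Put $f(z):=\E g_\ell(z-Y)$ and $s:=\sqrt{V+\ell^2}$.

\noindent{\rm (1)} There is $c=c(B)$ such that $f(z)\le c/(s+|z|)$ for all $z\in\R$.

\noindent{\rm (2)} For $\delta>0$ and $M\ge1$, there is $c=c(B,\delta,M)>0$ such that $f(z)\ge c/s$ whenever $\delta\ell\le z\le Ms$.
\end{lemma}

\begin{proof}
If $V>0$, write $Y$ as the sum of $n$ independent copies of a variable $Y_{(n)}$. Then
$$
n\E|Y_{(n)}|^3\le n\big(\E Y_{(n)}^2\,\E Y_{(n)}^4\big)^{1/2}\le\big(B^2\ell^2V^2+3V^3/n\big)^{1/2}.
$$
We apply the Berry--Esseen theorem and let $n\to\infty$, as in \cite{AR}. For every interval $J$ this gives
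\begin{equation}\label{BE}
\big|\P(Y\in J)-\P(\sqrt VZ\in J)\big|\le2B\ell/\sqrt V .
\end{equation}

(1) By \eqref{BE}, $Y$ falls in any interval of length $\ell$ with probability at most $3B\ell/\sqrt V$. Hence $f\le3BV^{-1/2}\sum_{j\ge0}e^{-j}$. Since also $f\le1/\ell$, we get $f\le c/s$.

Now let $z\neq0$ and write $Y=Y_1+Y_2$ with independent identically distributed summands. Each satisfies the hypothesis with $V/2$ in place of $V$. If $|Y_1|,|Y_2|\le|z|/3$, then $g_\ell(z-Y)\le3/|z|$. Conditioning on $Y_i$ and applying the first bound to the other summand, we obtain
$$
\E\big[g_\ell(z-Y);\,|Y_i|>|z|/3\big]\le\frac cs\,\P(|Y_i|>|z|/3)\le\frac c{|z|}.
$$
So $f(z)\le c/|z|$ as well.

(2) Let $c_0$ be the standard normal density at $2M+1$, and let $L:=3B/c_0\ge1$. Suppose that $V\ge L^2\ell^2$. Then $J:=(z-L\ell,z)$ is contained in $[-\sqrt V,2M\sqrt V]$. By \eqref{BE},
$$
\P(Y\in J)\ge(c_0L-2B)\ell/\sqrt V\ge\ell/\sqrt V,
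$$
and so $f(z)\ge e^{-L}/\sqrt V$.

Suppose that $V<L^2\ell^2$. Cantelli's inequality gives $\P(Y<\delta\ell)\ge\delta^2/(\delta^2+L^2)$. By Chebyshev's inequality there is a constant $L_1$ such that $\P(-L_1\ell<Y<\delta\ell)\ge c$. On this event $0<z-Y\le(2ML+L_1)\ell$, and therefore $f(z)\ge c/\ell\ge c/s$.
\end{proof}

From now on {\bf (C)} is in force and $t>0$ is fixed. Set $\kappa(0):=1$. Consider a Poisson point process of pairs $(u,y)\in(0,\infty)\times[0,\infty)$ with intensity
$$
t\,du\,\kappa(y)\,\P(r(u)\ee\in dy).
$$
We call $u$ the \emph{label} and $y$ the \emph{size} of a point. Points with label $u\ge U$ have size zero. Let $S_t^u$ be $at$ plus the sum of the sizes of all points with label greater than $u$. It is infinitely divisible with L\'evy density $t\nu_u$, and we may take $S_t=S_t^0$.

The number of labels in $(0,u]$ is Poisson with mean $tk(u)$. So there is almost surely a unique point with the smallest label, and we denote this label by $u_{\min}$. Put $W_u:=S_t^u+r(u)\ee$. Then
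\begin{equation}\label{laplace}
e^{-tk(u)}\E e^{-\lambda S_t^u}=e^{-t\phi_u(\lambda)},\qquad e^{-tk(u)}\E e^{-\lambda W_u}=e^{-\Phi_u(\lambda)}\qquad\text{for }\lambda>-\theta(u).
\end{equation}

To \emph{tilt} a law by $\lambda$ means to multiply it by $e^{-\lambda x}$ and normalize. Let $u<U$ and $\lambda>-\theta(u)$. For $v\in[u,U)$ put
$$
\ell(v):=\frac1{\theta(v)+\lambda},\qquad w_j(v):=\int_0^\infty y^j\kappa(y)\theta(v)e^{-y/\ell(v)}dy .
$$
The function $\ell(\cdot)$ is non-increasing, and
\begin{equation}\label{moments}
A^{-1}j!\,\theta(v)\ell(v)^{j+1}\le w_j(v)\le A\,j!\,\theta(v)\ell(v)^{j+1}.
\end{equation}
After tilting by $\lambda$, the variable $S_t^u$ has mean $t\phi_u'(\lambda)$ and variance $-t\phi_u''(\lambda)$. Its L\'evy density is $te^{-\lambda y}\nu_u(y)$, whose $j$-th moment is $t\int_u^Uw_j$. By \eqref{moments}, $w_4(v)\le12A^2\ell(u)^2w_2(v)$. Hence the centered tilted variable $Y_{u,\lambda}$ satisfies the hypothesis of Lemma \ref{l:local} with $\ell=\ell(u)$ and $B^2=12A^2$. We write
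$$
f_{u,\lambda}(z):=\E g_{\ell(u)}(z-Y_{u,\lambda}).
$$
Finally, for $x>at$ define
$$
\pi(u):=e^{-tk(u)}\E g_{r(u)}(x-S_t^u),\qquad R(u):=t\int_u^U\pi(v)\,dv .
$$

\begin{lemma}\label{l:first}
{\rm (1)} For every Borel function $F\ge0$ and every interval $J\subset(0,\infty)$,
$$
\E[F(S_t);\,u_{\min}\in J]=t\int_Je^{-tk(u)}\,\E\big[\kappa(r(u)\ee)F(W_u)\big]\,du .
$$
{\rm (2)} The function
$$
p(t,x):=t\int_0^Ue^{-tk(u)}\,\E\big[(\kappa g_{r(u)})(x-S_t^u)\big]\,du
$$
is a density of $S_t$ on $(at,\infty)$, and it is continuous in $x$ if $\nu$ is continuous. It satisfies $A^{-1}R(0)\le p(t,x)\le AR(0)$.

\noindent{\rm (3)} For $0<u<U$ and $\lambda>-\theta(u)$,
\begin{equation}\label{tilt}
\pi(u)=e^{\lambda x-\Phi_u(\lambda)}f_{u,\lambda}\big(x-t\phi_u'(\lambda)\big).
\end{equation}
\end{lemma}

\begin{proof}
(1) Sum over all points $(u,y)$ the indicator that no point has a smaller label, and apply the Mecke formula \cite[Theorem 4.1]{LP}. The event that there is no label below $u$ has probability $e^{-tk(u)}$ and is independent of $S_t^u$.

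(2) The formula follows from (1), since $W_u=at$ for $u\ge U$. The two inequalities follow from $A^{-1}\le\kappa\le A$. If $\nu$ is continuous, then the integrand is continuous in $x>at$, because $S_t^u$ has no atom there. Moreover, $\E g_{r(u)}(x-S^u_t)\le\theta(u)\wedge(c/|x-\E S_t^u|)$ by Lemma \ref{l:local}(1), and $\E S_t^u\downarrow at$ as $u\uparrow U$. This bound is uniform in $u$ and locally uniform in $x>at$, so dominated convergence applies.

(3) This follows from \eqref{laplace} and the identity $e^{-\lambda y}g_{r(u)}(y)=(1+\lambda r(u))^{-1}g_{\ell(u)}(y)$.
\end{proof}

\section{Proofs of the main results on the line}

\subsection{Estimates by integrals of saddle point approximations}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\lambda=\sigma_u$ in \eqref{tilt}. By \eqref{saddle},
$$
\pi(u)=e^{\sigma_ux-\Phi_u(\sigma_u)}f_{u,\sigma_u}(\ell_u),\qquad\text{and}\qquad-\Phi_u''(\sigma_u)=V_u+\ell_u^2 .
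$$
Lemma \ref{l:local} with $\delta=M=1$ gives $f_{u,\sigma_u}(\ell_u)\asymp(V_u+\ell_u^2)^{-1/2}$. Hence
\begin{equation}\label{pi}
\pi(u)\asymp\frac{e^{\sigma_ux-\Phi_u(\sigma_u)}}{\sqrt{-\Phi_u''(\sigma_u)}}=\theta(u)\,e^{\sigma_ux-t\phi_u(\sigma_u)}\frac{\ell_u}{\sqrt{V_u+\ell_u^2}} .
\end{equation}
Integrating in $u$ and using Lemma \ref{l:first}(2), we obtain the first assertion.

Let $A=1$. Then $p(t,x)=R(0)$. By Lemma \ref{l:logconcave} with $\ell=r(u)$ and $\varrho=r(u+\cdot)$, the law of $W_u$ is log-concave. The function $f_{u,\sigma_u}$ is the density of a translate of a tilt of this law, with mean $\ell_u$ and variance $V_u+\ell_u^2$. It is continuous at $\ell_u$, because $S_t^u$ has no atom at $x$. By \eqref{frad}, the comparison \eqref{pi} holds with the constants $1/\sqrt{12}$ and $1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:levy}]
Label the positive and the negative jumps of $X$ by means of two independent point processes as above. Let $X_t^{u,v}$ be obtained from $X_t$ by deleting the finitely many positive jumps with label at most $u$ and negative jumps with label at most $v$. Put
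$$
W_{u,v}:=X_t^{u,v}+r^+(u)\ee-r^-(v)\ee' .
$$
Then
$$
e^{-t(k^+(u)+k^-(v))}\,\E e^{-\lambda W_{u,v}}=e^{-\Psi_{u,v}(\lambda)} .
$$
If $r^+(u)=r^-(v)=a_2=0$, then $W_{u,v}=a_0t$, and such pairs contribute nothing on $\R_t$. For all other pairs, $W_{u,v}$ has a density $F_{u,v}$ which is continuous on $\R_t$. Applying the Mecke formula to both point processes, we see that $X_t$ has a density $p^X(t,x)$ on $\R_t$ which lies between $A^{-2}$ and $A^2$ times
$$
t^2\iint e^{-t(k^+(u)+k^-(v))}F_{u,v}(x)\,du\,dv .
$$

The Laplace transform of $W_{u,v}$ is finite exactly on the open interval $(-\theta^+(u),\theta^-(v))$. Therefore $\Psi_{u,v}'$ maps this interval onto the interior of the convex hull of the support of $W_{u,v}$; see \cite[Chapter 9]{BN}. That hull can have a finite endpoint only if $X$ has bounded variation, and the endpoint is then $a_0t$. So if $x\in\R_t$ and $\Psi_{u,v}'(\sigma)=x$ has no solution, then $F_{u,v}(x)=0$. If it has a solution $\sigma$, then
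$$
e^{-t(k^+(u)+k^-(v))}F_{u,v}(x)=e^{\sigma x-\Psi_{u,v}(\sigma)}\widetilde F(x),
$$
where $\widetilde F$ is the tilt of $F_{u,v}$ by $\sigma$. It has mean $x$ and variance $s^2:=-\Psi_{u,v}''(\sigma)$. It remains to show that $s\widetilde F(x)\asymp1$.

If $r^+(u)=r^-(v)=0$, then $\widetilde F$ is Gaussian and this is clear. Otherwise, the two tilted exponential variables have means
$$
\ell^+=\frac{r^+(u)}{1+\sigma r^+(u)},\qquad\ell^-=\frac{r^-(v)}{1-\sigma r^-(v)},
$$
and after a reflection we may assume that $\ell^+\ge\ell^-$. Let $Y$ be the centered version of the tilt of $X_t^{u,v}-r^-(v)\ee'$. The variable $\ell^-\ee'$ is infinitely divisible, with variance $(\ell^-)^2$ and fourth cumulant $6(\ell^-)^4$. Together with \eqref{moments} on each half-line, this shows that Lemma \ref{l:local} applies to $Y$ with $\ell=\ell^+$ and $B^2=12A^2$. Since $\widetilde F(x)=\E g_{\ell^+}(\ell^+-Y)$, we get $s\widetilde F(x)\asymp1$.

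If $A=1$, apply Lemma \ref{l:logconcave} to the positive and to the negative jumps separately. It shows that $W_{u,v}$ is a sum of independent log-concave variables. So $\widetilde F$ is log-concave, and \eqref{frad} gives the stated constants.
\end{proof}

\subsection{Estimates in the collective regime}

We next estimate the total contribution of all labels beyond a given one.

\begin{prop}\label{p:collective}
Let $u\in[0,U)$ and $\lambda>-\theta(u)$. Put $\ell:=1/(\theta(u)+\lambda)$, $V:=-t\phi_u''(\lambda)$ and $z:=x-t\phi_u'(\lambda)$.

\noindent{\rm (1)} If $z>0$, then $R(u)\le c\,z^{-1}e^{\lambda x-t\phi_u(\lambda)}$, where $c$ depends only on $A$.

\noindent{\rm (2)} Let $\eps\in(0,1]$ and $M\ge1$. If $V\ge\eps\ell^2$ and $0\le z\le M\sqrt V$, then $R(u)\asymp V^{-1/2}e^{\lambda x-t\phi_u(\lambda)}$, with comparison constants depending only on $A$, $\eps$ and $M$.
\end{prop}

\begin{proof}
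For $v\in(u,U)$, let $n_j(v):=t\int_u^vw_j$. Then
$$
t\phi_v(\lambda)=t\phi_u(\lambda)+n_0(v),\qquad x-t\phi_v'(\lambda)=z+n_1(v),\qquad-t\phi_v''(\lambda)=V-n_2(v).
$$
Since $(1+\lambda r(v))^{-1}=\theta(v)\ell(v)\asymp w_0(v)$, formula \eqref{tilt} gives
\begin{equation}\label{mixture}
R(u)\asymp e^{\lambda x-t\phi_u(\lambda)}\int_u^Uf_{v,\lambda}\big(z+n_1(v)\big)\,e^{-n_0(v)}\,dn_0(v).
\end{equation}
The measure $e^{-n_0}dn_0$ has mass at most one. So (1) follows from Lemma \ref{l:local}(1).

We turn to (2). By \eqref{moments} and the monotonicity of $\ell(\cdot)$,
\begin{equation}\label{nj}
A^{-2}\ell(v)\,n_0(v)\le n_1(v)\le A^2\ell\,n_0(v),\qquad n_2(v)\le2A^2\ell\,n_1(v).
\end{equation}
For each $v$, either $V-n_2(v)\ge V/2$, or $n_1(v)\ge V/(4A^2\ell)\ge c\sqrt V$. In both cases Lemma \ref{l:local}(1) gives $f_{v,\lambda}(z+n_1(v))\le c/\sqrt V$. This proves the upper bound.

For the lower bound, let $\delta:=\eps/(8A^4)$. Since $n_2(U-)=V\ge\eps\ell^2$, \eqref{nj} gives $n_0(U-)\ge4\delta$. As $n_0$ is continuous, the set $\{v:\delta\le n_0(v)\le2\delta\}$ has mass $e^{-\delta}-e^{-2\delta}$ under $e^{-n_0}dn_0$. On this set, \eqref{nj} yields
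$$
n_2(v)\le\eps\ell^2/2\le V/2,\qquad A^{-2}\delta\,\ell(v)\le z+n_1(v)\le M\sqrt V+\ell\le c\sqrt V .
$$
In particular $V-n_2(v)+\ell(v)^2\asymp V$ there. Lemma \ref{l:local}(2) gives $f_{v,\lambda}(z+n_1(v))\ge c/\sqrt V$ on this set, and \eqref{mixture} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
(1) The function $\lambda\mapsto t\phi_u(\lambda)-\lambda x$ is concave and has slope $-\ell_u$ at $\sigma_u$. Since $\sigma_u-\lambda<1/\ell_u$ for all $\lambda>-\theta(u)$,
\begin{equation}\label{legendre}
I_u-1\le t\phi_u(\sigma_u)-\sigma_ux\le I_u .
\end{equation}
For $0<u<u_*$ we have $V_u<\ell_u^2$. So \eqref{pi} and \eqref{legendre} give $\pi(u)\asymp\theta(u)e^{-I_u}$, which accounts for the first term of \eqref{e:two}.

Suppose that $u_*<U$. As $v\downarrow u$, we have $\theta(v)\to\theta(u)$, and $\phi_v',\phi_v''$ converge to $\phi_u',\phi_u''$ locally uniformly on $(-\theta(u),\infty)$. Hence $\sigma_u$, $\ell_u$ and $V_u$ are right-continuous in $u$, and so $V_{u_*}\ge\ell_{u_*}^2$. Apply Proposition \ref{p:collective}(2) with $u=u_*$, $\lambda=\sigma_{u_*}$ and $\eps=M=1$, noting that $z=\ell_{u_*}$. With \eqref{legendre}, this shows that $R(u_*)$ is comparable to the second term of \eqref{e:two}.

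(2) Apply Proposition \ref{p:collective}(2) with $u=0$, $\lambda=\sigma$ and $z=0$.
\end{proof}

\subsection{Estimates on right tails in closed form}

\begin{proof}[Proof of Corollary \ref{c:closed}]
Put $x:=t\phi'(0)+y$ and
$$
G(s):=e^{tK(s)-sy},\qquad N:=y+\sqrt t,\qquad b:=(tN)^{-1/(1+\gamma)},\qquad\chi:=\frac{\gamma-2}{\gamma+1}.
$$
If $N$ is bounded, both sides of \eqref{e:closed} are comparable to $1$. For the left side, this is Proposition \ref{p:collective}(2) with $u=0$ and $\lambda=1$. We may therefore take $N$ large, and $o(\cdot)$ refers to $N\to\infty$. Since $1\le t\le N^2$, we have $b=o(1)$ and
\begin{equation}\label{bN}
(tb^\gamma)^{-1}=bN\ge N^\chi,\qquad tb^{\gamma-1}\le b^{2(\gamma-2)/3}\sqrt t=o(\sqrt t).
\end{equation}

\emph{Step 1. Jumps with large labels.}
Write $u(s):=m((0,s])$, with $u(s):=0$ for $s\le0$. Then $\theta(v)\le s$ for $v<u(s)$, and $\theta(v)\ge s$ for $v\ge u(s)$. Let $u_1:=u(8b)$, which is less than $U$ for large $N$. The moment assumption means that $\int_0^U\theta(v)^{-\gamma}dv<\infty$. Consequently
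\begin{equation}\label{slow}
tk(u_1)\le c\,tb^\gamma\le c,\qquad t\int_0^{u_1}\theta(v)\,dv=t\mu((0,8b])\le c\,tb^{1+\gamma}=c/N .
\end{equation}
Let $T:=S_t^{u_1}-t\phi'(0)$ and $\Lambda(s):=\log\E e^{sT}$. We expand the exponential in the L\'evy--Khintchine formula and use $n<\gamma\le n+1$. For complex $s$ with $|s|\le4b$, this gives
$$
|\Lambda(s)-tK(s)|\le At\int_{u_1}^U\sum_{j>n}\Big(\frac{4b}{\theta(v)}\Big)^jdv+At\int_0^{u_1}\sum_{j=1}^n\Big(\frac{4b}{\theta(v)}\Big)^jdv\le c\,tb^\gamma .
$$
By Cauchy's estimates and \eqref{bN}, uniformly for $s\in[-2b,2b]$,
\begin{equation}\label{cumulant}
\Lambda(s)=tK(s)+o(1),\qquad\Lambda'(s)=tK'(s)+o(\sqrt t),\qquad\Lambda''(s)=M_2t\,(1+o(1)).
\end{equation}
In particular $e^{-sx-t\phi_{u_1}(-s)}\asymp G(s)$ for such $s$.

\emph{Step 2. Small labels.}
Let $0<v<u_1$. The variable $S_t^v-S_t^{u_1}$ is compound Poisson and independent of $T$. Suppose that $|s|\le2b$ and $s\le\theta(v)-1/N$. Then $g_{r(v)}(w)\le\theta(v)e^{-sw}$ for all $w$, and
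$$
\log\E e^{s(S_t^v-S_t^{u_1})}\le At\int_v^{u_1}\frac{\theta(v')}{\theta(v')-s}\,dv'\le ANt\,\mu((0,8b])\le c .
$$
Hence
\begin{equation}\label{chernoff}
\pi(v)\le c\,\theta(v)G(s)\qquad\text{if } v<u_1,\ |s|\le2b,\ s\le\theta(v)-1/N .
\end{equation}

Put $s_0:=(\xi-t^{-1/2})\wedge b$, let $0<v<u(s_0)$, and write $\theta=\theta(v)\le s_0$. Since $K$ increases on $[0,\infty)$ and $t|K|\le c$ on $[-1/N,0]$, we have $G(\theta-1/N)\le cG(\theta)$. So \eqref{chernoff} gives $\pi(v)\le c\,\theta G(\theta)$.

For the reverse inequality, restrict to the event $S_t^v=S_t^{u_1}$. This gives
$$
\pi(v)\ge e^{-tk(u_1)}\,\theta\,\E\big[e^{-\theta(y-T)};\,T<y\big]\ge c\,\theta\,G(\theta)\,\P(\widetilde T<y),
$$
where $\widetilde T$ is the tilt of $T$ by $-\theta$. As $K''\ge M_2$ on $[0,\infty)$, we have $tK'(\theta)\le y-M_2\sqrt t$. By \eqref{cumulant} and Cantelli's inequality, $\P(\widetilde T<y)\ge c$. Integrating in $v$, we conclude that
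\begin{equation}\label{mainpart}
t\int_0^{u(s_0)}\pi(v)\,dv\asymp t\int_{(0,s_0]}G\,d\mu ,
\end{equation}
both sides being zero if $s_0\le0$.

\emph{Step 3. The remaining terms when $\xi\le b+t^{-1/2}$.}
Here $s_0=\xi-t^{-1/2}$ and $N\le c(tb+\sqrt t)$. By \eqref{bN}, $b\sqrt t$ is large, so $t^{-1/2}\le b/2$. Since $G'(\xi)=0$, we have $G(s)\asymp G(\xi)$ for $|s-\xi|\le2t^{-1/2}$. By \eqref{slow}, and by \eqref{chernoff} with $s=s_0-1/N$,
$$
t\int_{u(s_0)}^{u_1}\pi(v)\,dv+t\int_{(s_0\vee0,\xi]}G\,d\mu\le c\,G(\xi)/N\le c\,t^{-1/2}G(\xi).
$$
Now apply Proposition \ref{p:collective}(2) with $u=u_1$ and $\lambda=-s_0$. By \eqref{cumulant}, $V\asymp t$ and $z=y-\Lambda'(s_0)\asymp\sqrt t$, while $\ell\le1/(7b)\le\sqrt t$. We get $R(u_1)\asymp t^{-1/2}G(\xi)$. Together with \eqref{mainpart}, this proves \eqref{e:closed} in the present case.

\emph{Step 4. The remaining terms when $\xi>b+t^{-1/2}$.}
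Here $s_0=b$ and $y\ge M_2\sqrt t$, so $y\asymp N$. For $0\le s\le\xi$ we have $0\le tK(s)\le stK'(s)/2\le sy/2$, and therefore
\begin{equation}\label{Gbounds}
e^{-sy}\le G(s)\le e^{-sy/2}.
\end{equation}
Use \eqref{chernoff} with $s=b/2$ for the labels in $[u(b),u_1)$. For the labels beyond $u_1$, use Proposition \ref{p:collective}(1) with $\lambda=-b$, for which $z\ge c\sqrt t$. Together they give $R(u(b))\le ce^{-by/4}$.

Also $\int_{(b,\infty)}e^{-sy/2}\mu(ds)\le e^{-by/4}h(y/4)\le ce^{-by/4}$. By \eqref{Gbounds}, it follows that
$$
t^{-1/2}G(\xi)+t\int_{(b,\xi]}G\,d\mu\le c\,te^{-by/4},\qquad t\int_{(0,b]}G\,d\mu\ge t\big(h(y)-ce^{-by/4}\big).
$$
Finally, $h(y)\ge ce^{-y^\beta}$ and $by\ge cy^\chi$ with $\chi>\beta$. So on both sides of \eqref{e:closed}, the terms not covered by \eqref{mainpart} are negligible in comparison with \eqref{mainpart}.
\end{proof}

\section{Examples}

\subsection{Gamma and geometric stable subordinators}
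For $\phi(\lambda)=\log(1+\lambda)$, Theorem \ref{t:main} can be checked by hand. Here $\theta(u)=e^u$ and $\Phi_u(\lambda)=tu+(t+1)\log(1+\lambda e^{-u})$. So $W_u$ has a gamma law of shape $t+1$, and
$$
\frac{p(t,x)}{P(t,x)}=\frac{(t+1)^{t+1/2}e^{-t-1}}{\Gamma(t+1)}\in\Big[\frac1e,\frac1{\sqrt{2\pi}}\Big]\qquad\text{for all } t,x>0 .
$$
For the ordinary saddle point approximation the corresponding ratio is $t^{t-1/2}e^{-t}/\Gamma(t)$, which tends to $0$ as $t\to0$.

For $\phi(\lambda)=\log(1+\lambda^\alpha)$ with $0<\alpha<1$, we have $m(ds)=(\pi s)^{-1}\arg(1+e^{i\pi\alpha}s^\alpha)\,ds$. Theorems \ref{t:main} and \ref{t:two} hold for all $t>0$, uniformly in $\alpha$. The two-sided estimates of \cite{CK} require $t\ge T_1$ for some $T_1>1/\alpha$.

\subsection{Polynomially decaying L\'evy density}
Suppose that \eqref{doubling} holds and that $\nu$ has a finite moment of some order in $(2,3]$. Then Corollary \ref{c:closed} applies with $K(s)=M_2s^2/2$ and $\xi=y/(M_2t)$. By \eqref{Gbounds}, the integral in \eqref{e:closed} lies between $h(y)-e^{-\xi y/2}h(y/2)$ and $h(y/2)$. So it is comparable to $\nu(y)$ when $y/\sqrt t$ is large. When $y/\sqrt t$ is bounded, both $t\mu((0,\xi])$ and $t\nu(y+\sqrt t)$ are $O(t^{-1/2})$. Thus
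$$
p(t,t\phi'(0)+y)\asymp t^{-1/2}\exp\Big(-\frac{y^2}{2M_2t}\Big)+t\nu(y+\sqrt t)\qquad\text{for all } t\ge1,\ y\ge0 .
$$
This is the form known for random walks with regularly varying tails \cite{BBY,Na}. It identifies the unspecified constant in the right tail exponent of \cite[Section 4.1.2(iv)]{CK} when $\gamma_2>2$ there.

\subsection{Stretched exponential L\'evy density}
Let $\alpha\in[0,1)$ and $\beta\in(0,1)$, and let $\nu$ be any measurable function with $\nu(y)\asymp y^{-1-\alpha}e^{-y^\beta}$ on $(0,\infty)$. Put $c_\beta:=(1-\beta)\beta^{\beta/(1-\beta)}$. The function $s\mapsto sy+c_\beta s^{-\beta/(1-\beta)}$ has minimum $y^\beta$, attained at $s=\beta y^{\beta-1}$. Laplace's method then shows that {\bf (C)} holds with $\mu(ds)=\mu(s)ds$, where
$$
\mu(s)=s^{\frac{\alpha+\beta/2}{1-\beta}}\exp\big(-c_\beta s^{-\frac\beta{1-\beta}}\big)\quad\text{for } s\le1,\qquad\mu(s)=s^\alpha\quad\text{for } s>1 .
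$$
So \eqref{e:closed} holds for all $t\ge1$ and $y\ge0$, with this $\mu$ and any integer $n\ge2$ such that $n>(1+2\beta)/(1-\beta)$. This single formula covers the Gaussian zone, the zone of one long jump, and the transition $y\asymp t^{1/(2-\beta)}$ between them. For the logarithmic asymptotics of random walks at that transition, see \cite{BKLP}.

\section{From subordinators to symmetric jump processes}

In this section we prove Theorem \ref{t:sbm}. Put $\rho:=|x|$ and $\mathcal G(w):=(4\pi w)^{-d/2}e^{-\rho^2/(4w)}$, with $\mathcal G(0):=0$. Then $q(t,x)=\E\,\mathcal G(S_t)$. By Lemma \ref{l:first}(1),
\begin{equation}\label{qmix}
q(t,x)\asymp t\int_0^{\overline U}e^{-tk(u)}\,\E\,\mathcal G(W_u)\,du .
\end{equation}
We treat the labels below and above $u_0$ separately.

\begin{lemma}\label{l:near}
The part of \eqref{qmix} over $(0,u_0)$ is comparable to the first term of \eqref{e:sbm}, with constants depending only on $d$ and $A$.
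\end{lemma}

\begin{proof}
We have $\mathcal G(w)\le c(w+\rho^2)^{-d/2}$ for all $w\ge0$. If $u<u_0$, then $r(u)>\rho^2$, and the lack of memory of $\ee$ gives
$$
\E\,\mathcal G(W_u)\ge e^{-\rho^2/r(u)}\,\E\,\mathcal G(W_u+\rho^2)\ge c\,\E(W_u+\rho^2)^{-d/2}.
$$
By Lemma \ref{l:first}(1) again, the quantity in question is comparable to
$$
\E\big[(S_t+\rho^2)^{-d/2};\,u_{\min}<u_0\big]=\frac1{\Gamma(d/2)}\int_0^\infty\lambda^{\frac d2-1}e^{-\lambda\rho^2}\,\E\big[e^{-\lambda S_t};\,u_{\min}<u_0\big]\,d\lambda .
$$
The last expectation equals $e^{-t\phi(\lambda)}-e^{-t\phi_{u_0}(\lambda)}$ and is non-increasing in $\lambda$. Hence the integral over $(\rho^{-2},\infty)$ is at most a constant times the integral over $(0,\rho^{-2})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:far}
For $u_0<u<\overline U$, with comparison constants depending only on $d$ and $A$,
$$
e^{-tk(u)}\,\E\,\mathcal G(W_u)\asymp\frac{\exp\big(-\eta_u\rho-\Phi_u(-\eta_u^2)\big)}{\tau_u^{(d-1)/2}\sqrt{\tau_u+\eta_u^2D_u}} .
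$$
\end{lemma}

\begin{proof}
We drop the subscript $u$ from $\eta,\tau,D$. Let $W$ be the tilt of $W_u$ by $-\eta^2$. It has mean $\tau=\rho/(2\eta)$ and variance $D$. Since $\eta^2w+\rho^2/(4w)=\eta\rho+\eta^2(w-\tau)^2/w$, \eqref{laplace} gives
$$
e^{-tk(u)}\,\E\,\mathcal G(W_u)=(4\pi)^{-d/2}e^{-\eta\rho-\Phi_u(-\eta^2)}\,\E F(W),\qquad F(w):=w^{-d/2}e^{-\eta^2(w-\tau)^2/w}.
$$
Put $\omega:=\sqrt\tau/\eta=2\tau^{3/2}/\rho$. We must show that
\begin{equation}\label{goal}
\E F(W)\asymp\tau^{-d/2}\big(1\wedge\omega D^{-1/2}\big).
\end{equation}
If $u\ge U$, then $W=\tau$ and $D=0$, and there is nothing to prove.

Let $u<U$ and $\ell:=1/(\theta(u)-\eta^2)\le\tau$. By \eqref{moments},
\begin{equation}\label{Dbound}
D\le2A^2\ell\tau\le2A^2\tau^2 .
\end{equation}
The density of $W$ at $w$ is $f_{u,-\eta^2}(w-\tau+\ell)$. By Lemma \ref{l:local}, it is at most $c/\sqrt D$ everywhere, and at least $c/\sqrt D$ on $[\tau,\tau+\sqrt D]$. On $[\tau,\tau+\omega\wedge\sqrt D]$ we have $F\ge c\tau^{-d/2}$. This proves the lower bound in \eqref{goal}.

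For the upper bound, we first consider the event $\{W\ge\tau/2\}$. Its contribution is at most $c\tau^{-d/2}$, which suffices if $\omega\ge\sqrt D$. If $\omega<\sqrt D$, then $\omega\le c\tau$ by \eqref{Dbound}. Splitting the integral below at $2\tau$, we then bound the contribution by
$$
\frac{c\,\tau^{-d/2}}{\sqrt D}\int_0^\infty e^{-\eta^2(w-\tau)^2/w}dw\le\frac{c\,\tau^{-d/2}}{\sqrt D}\Big(\omega+\frac{\omega^2}\tau\Big)\le c\,\tau^{-d/2}\frac{\omega}{\sqrt D}.
$$

It remains to consider $\{W<\tau/2\}$, on which $F(W)\le W^{-d/2}e^{-\rho^2/(16W)}$. If $\rho^2\ge\tau$, this is at most
$$
c\,W^{1/2}\rho^{-d-1}\le c\,\tau^{-d/2}\,\frac{\sqrt\tau}\rho .
$$
Here $\sqrt\tau/\rho=\omega/(2\tau)$ is at most $1$, and at most $c\,\omega D^{-1/2}$ by \eqref{Dbound}, as required.

If $\rho^2<\tau$, then $\omega>2\tau\ge c\sqrt D$, so the right-hand side of \eqref{goal} is comparable to $\tau^{-d/2}$. Moreover $\eta^2\le1/(4\rho^2)$, and $\theta(u)\ge\rho^{-2}$ because $u>u_0$. Hence $\ell\le4\rho^2/3$. Since $W$ is infinitely divisible with no negative jumps, $\E e^{-s(W-\tau)}\le e^{s^2D/2}$ for all $s\ge0$. With \eqref{Dbound}, this gives
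$$
\P(W<\tau/2)\le e^{-\tau^2/(8D)}\le e^{-c\tau/\rho^2}.
$$
The contribution of this event is therefore at most $c\rho^{-d}e^{-c\tau/\rho^2}\le c\tau^{-d/2}$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sbm}]
Combine \eqref{qmix} with Lemmas \ref{l:near} and \ref{l:far}.
\end{proof}

\end{document}
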